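\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathfrak{b}}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\begin{document}

\title{The optimal Schubert inequality in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a satellite knot or link in a closed orientable 3-manifold, with companion $K$ and wrapping number $\omega$. Let $\wo$ be the wrapping number of its pattern in $S^1\times S^2$. We prove that the genus $g$ bridge numbers satisfy $\br_g(T)\geq\min\{\omega,2\wo\}\,\br_g(K)$ whenever $\br_g(K)\geq2$, and that this constant is optimal. In particular, Schubert's inequality $\br_g(T)\geq\omega\,\br_g(K)$, which Taylor and Tomova extended from genus 0 to genus 1, fails in $S^3$ in all large genera, for suitable patterns of every winding number. We show that it does hold in genus 2 in rational homology spheres, provided that $\br_2(K)\geq2$.
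\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Passing from a knot to one of its satellites multiplies the bridge number by at least the wrapping number. This is a theorem of Schubert \cite{Schubert54}, which Schultens \cite{Schultens} later reproved using Morse theory.

\begin{theorem*}[Schubert]
A satellite $T\subset S^3$ with companion $K$ and wrapping number $\omega$ has $\br_0(T)\geq\omega\,\br_0(K)$.
\end{theorem*}

Doll \cite{Doll} defined the bridge number $\br_g$ with respect to Heegaard surfaces of genus $g$. Taylor and Tomova \cite{TT} proved that $\br_1(T)\geq\omega\,\br_1(K)$ in $S^3$ and in lens spaces, unless $K$ is a torus knot. They asked what happens for $g\geq2$ and in other 3-manifolds.

The answer involves a second invariant of the pattern. Let $P$ be a knot or link in a solid torus $V$, with wrapping number $\omega$ and winding number $w\geq0$. Let $\wo$ be the least number of points in which $P$ meets a connected, nonseparating, \emph{planar} surface in $V$ whose boundary consists of meridians. Equivalently, $\wo$ is the least number of points in which $P$ meets a nonseparating sphere in the double $S^1\times S^2$ of $V$. We have $w\leq\wo\leq\omega$.

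\begin{theorem}[Main Theorem]\label{main}
Let $T$ be a satellite knot or link with companion $K$ in a closed orientable 3-manifold $M$, and let $g$ be at least the Heegaard genus of $M$.
\begin{enumerate}
\item If $\br_g(K)\geq2$, then
\[
\br_g(T)\geq\min\{\omega,2\wo\}\,\br_g(K).
\]
\item If $\br_g(K)=1$, then $\br_g(T)\geq\wo$ or $K$ is isotopic into a Heegaard surface of genus $g$.
\end{enumerate}
\end{theorem}

Some exception is needed when $\br_g(K)=1$, because of the satellites of torus knots with $\br_1=1$ \cite{MS}. The term $2\wo$ is also needed.

\begin{theorem}\label{sharp}
Suppose that the pattern $P$ meets some nonseparating pair of pants with meridional boundary in $m$ points. There is a constant $c$ such that, for every sufficiently large $g$, some knot $K\subset S^3$ has a satellite $T$ with pattern $P$ for which
\[
\br_g(K)\geq\frac{g}{16}-c\qquad\text{and}\qquad\br_g(T)\leq2m\cdot\frac{g}{16}+c.
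\]
\end{theorem}

Let $c(P)$ be the largest constant such that $\br_g(T)\geq c(P)\,\br_g(K)$ for all satellites with pattern $P$ and all $g$ with $\br_g(K)\geq2$.

\begin{corollary}\label{best}
If $\omega\leq2\wo$, or if $\wo$ is realized by a pair of pants, then $c(P)=\min\{\omega,2\wo\}$. For every $w\geq0$ there is a knot pattern of winding number $w$ with $c(P)=2w<\omega$. For this pattern, Schubert's inequality fails in $S^3$ in every sufficiently large genus.
\end{corollary}

In low genus the full wrapping number survives.

\begin{theorem}\label{low}
Let $T$ be a satellite knot or link with companion $K$ in a rational homology sphere. If $g\geq1$ and $\br_g(K)\geq2$, then
\[
\br_g(T)\geq\omega\left(\br_g(K)-\frac12\left\lfloor\frac{2(g-1)}{3}\right\rfloor\right).
\]
In particular, $\br_g(T)\geq\omega\,\br_g(K)$ for $g=1$ and for $g=2$.
\end{theorem}

By Theorem \ref{sharp}, an error term linear in $g$ is unavoidable.

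\begin{remark}
We follow Doll in requiring $\br_g\geq1$. The other conventions discussed in \cite{TT} change $\br_g$ of a knot only from 1 to 0. For knots, Theorem \ref{main}(1) and the cases $g=1,2$ of Theorem \ref{low} hold under all of them, since their right-hand sides are either 0 or at least 2. The theorem of \cite{TT} also covers spatial graphs and lensed satellites, which we do not consider.
\end{remark}

\subsection{Comparisons and Consequences}

Zupan \cite{Zupan} computed $\br_g$ for many iterated torus knots. Taylor and Tomova computed $\br_1$ for braided satellites and Whitehead doubles, and their formulas now extend to all genera.

\begin{corollary}
Suppose that $\br_g(K)\geq2$. If the winding number is at least $\omega/2$, then $\br_g(T)\geq\omega\,\br_g(K)$. If the pattern is a closed braid or a twisted Whitehead pattern, then $\br_g(T)=\omega\,\br_g(K)$.
\end{corollary}
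\begin{proof}
The first claim follows from $\wo\geq w$, and it applies to braids. Consecutive lifts of a Whitehead pattern to the universal cover of $S^1\times S^2$ have linking number $\pm1$. So for that pattern $\wo>0$ and $\min\{\omega,2\wo\}=2$. For the upper bounds, run $\omega$ strands along a minimal bridge position of $K$, placing the clasp, if there is one, at a maximum.
\end{proof}

\subsection{Overview of the methods}

We work with Morse functions whose level sets meet the companion torus in essential circles. We keep the function outside the companion solid torus $V$ and replace it inside by one suited to $K$. Replacements of this kind were introduced by Schirmer \cite{Schirmer} and developed by Li \cite{Li} to bound Heegaard genus. Ours is organized by the Reeb graph of the function on $V$, whose cycle was used by Guo and Li \cite{GL} to study width. There is one replacement for each orientation of the cycle, and the factor 2 comes from averaging the two.

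The examples use a long zigzag of parallel pairs of pants in $V$, which the companion cannot imitate because certain chords in a disc would have to cross. To exclude all other positions of the companion, we use high distance gluings and arguments in the style of Hartshorn \cite{Hartshorn} and Johnson \cite{Johnson}. The paper is arranged as follows.

\begin{enumerate}
\item Section \ref{sec:notation} introduces profiles and two model functions.
\item Section \ref{sec:thin} uses thin position to adapt a Morse function to the companion torus.
\item Sections \ref{sec:reeb} and \ref{sec:cancel} contain counting lemmas and moves that simplify a profile.
\item Section \ref{sec:replace} constructs the replacements.
\item Section \ref{sec:conclude} proves Theorems \ref{main} and \ref{low}.
\item Section \ref{sec:sharp} proves Theorem \ref{sharp} and Corollary \ref{best}.
\end{enumerate}

\section{Notation and Definitions}\label{sec:notation}

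\begin{convention}
$M$ is a closed, connected, orientable 3-manifold. $V\subset M$ is a solid torus with core $K$, boundary $Q$ and exterior $X$. A knot or link $T\subset V$ is a \defn{satellite} with companion $K$ if $M\setminus T$ is irreducible and $Q$ is incompressible in it. Its \defn{pattern} is $(V,T)$. We write $h_i$ for the dimension of the $i$th rational homology group.
\end{convention}

A \defn{$(g,b)$-bridge surface} for a link is a genus $g$ Heegaard surface that meets every component and cuts the link into $b$ boundary-parallel arcs in each handlebody. The least such $b$ is $\br_g$. Tubing along bridge arcs gives
\begin{equation}\label{tube}
\br_{g+k}(K)\leq\max\{1,\br_g(K)-k\}\qquad\text{and}\qquad g(X)\leq g+\br_g(K),
\end{equation}
where $g(X)$ is the Heegaard genus. It also shows that if $\br_g(K)\leq k$, then $K$ is isotopic into a Heegaard surface of genus $g+k$. A knot in a genus $g$ Heegaard surface has $\br_g=1$.

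If a Morse function $f$ has $c_i$ critical points of index $i$, put $\kappa(f)=c_1-c_0$. The \defn{genus} of a Morse function on $M$ is $g(f)=\kappa(f)+1$.

\begin{lemma}\label{rearrange}
Let $f$ be a Morse function on $M$ of genus $g$, and let $L$ be a link that misses its critical points. If $f|_L$ is Morse with $b$ maxima, then $\br_g(L)\leq b$. If $L$ lies in a regular level, then $L$ is isotopic into a genus $g$ Heegaard surface.
\end{lemma}
\begin{proof}
As the level rises, 1-handles and minima of $L$ are attached along discs in the level surface, while 2-handles and maxima of $L$ leave discs behind. The first discs can be slid off the second and off $L$. So the handles of index 0 and 1 and the minima can be moved below everything else. The intermediate level is the required surface.
\end{proof}

\begin{definition}
A Morse function $f$ is \defn{adapted} to $Q$ if it has no critical point on $Q$ and, for some identification $Q=\sigma\times S^1$, its restriction to $Q$ is pulled back from a Morse function $h$ on the circle $\sigma$. Its \defn{slope} is that of the level circles $\{x\}\times S^1$. The critical points of $h$ are \defn{turns}. A maximum of $h$ is \defn{convex} if $f$ increases there in the direction pointing out of $V$, and a minimum is \defn{convex} if $f$ decreases in that direction. The other turns are \defn{concave}. The function $h$, with the types of its turns, is the \defn{profile} of $f$.
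\end{definition}

Let $r$ be half of the number of convex turns minus half of the number of concave turns. Since $h$ has equally many maxima and minima,
\begin{equation}\label{r}
r=\#\{\text{convex maxima}\}-\#\{\text{concave minima}\}=\#\{\text{convex minima}\}-\#\{\text{concave maxima}\}.
\end{equation}

Functions on $V$ and $X$ with the same profile can be glued and smoothed without creating critical points. Indeed, along $Q$ either the tangential derivative is nonzero or the two normal derivatives have the same sign. We use two kinds of function on $V$.

\textbf{Axial functions.} If the slope is meridional, write $V=\sigma\times D^2$ and set $f(x,z)=h(x)+\epsilon(x)(|z|^2-1)$. Here $\epsilon$ is small, and near each turn it is a nonzero constant whose sign gives the correct type. There is one critical point for each turn, and it lies on $K$. Its index is 0 for a concave minimum, 1 for a convex maximum, 2 for a convex minimum, and 3 for a concave maximum. So $\kappa(f)=r$. We call such a function \defn{axial}, also after a reparametrization of heights. The convex turns correspond to the ghost arcs of \cite{TT}.

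\textbf{Invariant functions.} Let $A$ be a disc or an annulus with outer boundary $\sigma$. Let $\phi$ be a Morse function on $A$ with $s$ saddles and $e$ interior extrema. Pull $\phi$ back to $A\times S^1$ and perturb each critical circle into two critical points. The result has $\kappa=s$. If $A$ is a disc, the Poincar\'e--Hopf formula gives
\begin{equation}\label{PH}
s=e+r-1.
\end{equation}
Suppose instead that $A\times S^1$ is a collar of $Q$ in $V$, with meridional slope. The inner solid torus then has a profile of its own, with invariant $r'$, and the same formula gives $s=e+r-r'$. Filling the inner solid torus with an axial function, we obtain a function on $V$ with
\begin{equation}\label{collar}
\kappa=r+e.
\end{equation}

\section{Thinning}\label{sec:thin}

We use multiple bridge surfaces as in \cite{HS,TT}, but only those whose complementary compression bodies meet $T$ in vertical arcs and bridge arcs. A thick surface is \defn{strongly irreducible} if, in the complement of $T$ and the thin surfaces, it has no disjoint compressing discs on opposite sides.

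\begin{theorem}[Hayashi--Shimokawa \cite{HS}]\label{HS}\leavevmode
\begin{enumerate}
\item Suppose that a compact pair $(N,\tau)$, with no unpunctured boundary sphere, has a strongly irreducible bridge surface, neither side of which is a product with vertical arcs. Then $\partial N\setminus\tau$ is incompressible in $N\setminus\tau$.
\item Suppose that $M\setminus T$ is irreducible and $T$ has a $(g,b)$-bridge surface. Then $T$ has an oriented acyclic multiple bridge surface $\mc H$, of net genus at most $g$ and with $2b$ bridge arcs in all, whose thick surfaces are strongly irreducible and whose thin surfaces are incompressible in $M\setminus T$ and are not unpunctured spheres.
\end{enumerate}
\end{theorem}

To obtain (2) in this form, untelescope along compressing discs, consolidate products, and discard the balls bounded by unpunctured spheres for as long as possible, and then apply (1). None of these operations raises the net genus or changes the number of bridge arcs. See also \cite[Section 2]{Zupan}.

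\begin{proposition}\label{adapt}
Suppose that the satellite $T$ has a $(g,b)$-bridge surface. Then there is a Morse function $f$ on $M$ of genus $g$, adapted to $Q$ and without critical points on $T$, such that $f|_T$ is Morse with $b$ maxima.
\end{proposition}
\begin{proof}
Take $\mc H$ from Theorem \ref{HS}. We first isotope $Q$ in $M\setminus T$ so that all curves of $Q\cap\mc H$ are essential in $Q$. For the thin surfaces this is an innermost disc argument. For a thick surface, sweep out the piece containing it by parallel copies $H_t$. Call $t$ \emph{low} or \emph{high} if a disc in $Q$ yields a compressing disc below or above $H_t\setminus T$, once curves trivial in $H_t\setminus T$ are removed. Small values of $t$ are not high, and large values are not low. By strong irreducibility no value is both, and a single tangency cannot separate a low value from a high one. So some regular value is neither. At that value every curve inessential in $Q$ is trivial in $H_t\setminus T$ and can be removed. Subject to all curves being essential in $Q$, minimize $|Q\cap\mc H|$.

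If $Q$ misses $\mc H$, it is parallel to a thin torus. In this case construct $f$ as below, ignoring $Q$, and then tilt $Q$ so that it has two turns. Otherwise $\mc H$ cuts $Q$ into incompressible annuli. By minimality each has an end on a thick surface.

Assign heights to the components of $\mc H$ in accordance with its orientation. Consider a compression body $(W,\tau)$, say with $\partial_+W$ on top. We construct $f$ on $W$ so that:
\begin{itemize}
\item the components of $\partial W$ are level, and all critical points have index 0 or 1;
\item $\tau$ has one minimum on each bridge arc and no other critical point;
\item each annulus of $Q\cap W$ is a union of level circles, at most one of them critical.
\end{itemize}
Induct on the number of annuli with both ends on $\partial_+W$. If there are none, all the annuli are vertical in the complement of a complete disc system, and the construction is clear. Otherwise an outermost arc argument shows that one such annulus $A_0$ has a $\partial$-compressing disc that misses $\tau$ and the other annuli. Boundary-compressing a parallel copy of $A_0$ gives a disc that misses $Q\cup\tau$. Cut $W$ along it. The result is a union of compression bodies with vertical and bridge arcs, in which $A_0$ is parallel into the positive boundary. So $A_0$ lies, with one minimal circle, in a collar in which everything else is vertical. Remove this collar, apply the inductive hypothesis, and restore the collar and the 1-handle.

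On such a compression body $\kappa=\frac12(\chi(\partial_-W)-\chi(\partial_+W))$, while $\kappa=0$ on those with $\partial_+W$ at the bottom. So $g(f)$ is the net genus of $\mc H$. Add cancelling pairs of critical points in $X$ to raise it to $g$.
\end{proof}

\section{Reeb Graphs}\label{sec:reeb}

In this section $f$ is either a Morse function on $M$, or the restriction to $V$ of an adapted one. In the first case we disregard turns and set $r=0$. We assume that the critical points and turns have distinct heights.

The \defn{Reeb graph} $R$ is the space of components of level sets. A point $x$ in the interior of an edge represents a connected surface $S_x$, whose genus we call the genus of the edge. The vertices are of three kinds.
\begin{itemize}
\item A leaf is a critical point of index 0 or 3, or a convex turn. The adjacent edge has genus 0.
\item At any other vertex, as we cross in a suitable direction, a tube is added to the level surface or two of its boundary circles are glued together. If only one component is involved, the vertex is bivalent and the genus changes by one.
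\item If two components are involved, the vertex is trivalent. Their edges are its \defn{legs}, and the third edge is its \defn{trunk}. The genus of the trunk is the sum of the genera of the legs.
\end{itemize}
The total genus of a level set starts and ends at zero. So the genus increases with height at exactly half of the bivalent vertices. Let $2C$ be the number of bivalent vertices.

\begin{lemma}\label{cost}
$\kappa(f)=r+C+h_1(R)-1$.
\end{lemma}
\begin{proof}
Build $R$ from the bottom up. A component is born at each point of index 0 and each convex minimum. Each point of index 1 and each concave maximum either merges two edges or is one of the $C$ vertices at which the genus increases. The number of births minus the number of merges is $1-h_1(R)$. Now use \eqref{r}.
\end{proof}

We orient $R$ so that each vertex has exactly one incoming edge. If $R$ is a tree, choose a \defn{root} $x_0$ inside an edge and orient away from it. If $R$ has a single cycle $Z$, orient $Z$ coherently and orient the other edges away from $Z$. A bivalent vertex is \defn{gaining} if the genus increases across it in the direction of the orientation. The local extrema of the height on $Z$ are its \defn{corners}, and they divide $Z$ into monotone \defn{sides}. Let $\delta$ be the genus of $S_{x_0}$ if $R$ is a tree. Otherwise let $\delta$ be the sum, over all corners, of the genus of the edge by which $Z$ leaves the corner.

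\begin{lemma}\label{flow}
There are at most $C-\delta$ gaining vertices.
\end{lemma}
\begin{proof}
At each vertex, and at the root if there is one, take the total genus of the outgoing edges minus the genus of the incoming edge. These numbers sum to zero. Leaves contribute 0, and so do trivalent vertices entered along the trunk. A trivalent vertex entered along a leg contributes twice the genus of the other leg. The root contributes twice its genus. If $I$ vertices are gaining, the bivalent vertices contribute $I-(2C-I)$. At a corner, the two edges of $Z$ are the legs. Hence $2I-2C+2\delta\leq0$.
\end{proof}

\section{Cancelling Turns}\label{sec:cancel}

\begin{assumption}
In this section $f$ is a Morse function on $M$ with distinct critical values. It is adapted to $Q$ with meridional slope and is axial on $V$.
\end{assumption}

The turns divide $\sigma$ into \defn{arcs}. The \defn{length} of an arc is the difference between the heights of its ends.

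\begin{lemma}\label{moves}
The following changes of profile can be made without changing $g(f)$. In (2) and (3), $u$ and $v$ are adjacent turns and there are at least four turns in all.
\begin{enumerate}
\item Make a convex turn concave.
\item Delete $u$ and $v$, if $u$ is convex, $v$ is concave, and the other arc at $u$ is longer than $uv$.
\item Delete $u$ and $v$, if both are convex and the other arcs at both are longer than $uv$.
\end{enumerate}
The function changes only in $V$, near the turn in (1), and in (2) and (3) near the arc $uv$ and the parts of the longer arcs in the same range of heights.
\end{lemma}
\begin{proof}
By \eqref{collar}, it suffices to find a function without extrema on an annulus $A$, with the old profile on the outer boundary and the new profile on the inner boundary. We take it to be a product except on one rectangle. We may assume that the turn in (1) is a maximum and that $u$ is a minimum.

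In (1), two level arcs cross the annulus just below the turn. A saddle reconnects them into one arc with both ends on the outer boundary and one with both ends on the inner boundary. Each then shrinks to a turn.

In (2), draw the outer boundary in the plane as the graph of $h$. Start on the other arc at $u$, slightly higher than $v$, and end just past $v$. Draw the inner boundary as a decreasing arc above this graph, and use the height function on the region between them.

In (3), a level arc is born at $u$. A saddle reconnects it with the level arc crossing the annulus, and the resulting arc with both ends on the outer boundary dies at $v$.
\end{proof}

\begin{corollary}\label{concave}
If the profile has $y$ concave turns, then $\br_{g(f)}(K)\leq\max\{1,y/2\}$.
\end{corollary}
\begin{proof}
Suppose that there are at least four turns and that some turn is convex. Then move (2) or (3) applies to the shortest arc with a convex end. Repeat until all turns are concave or only two remain. In the latter case make both concave. All critical points on $K$ now have index 0 or 3. Push $K$ slightly off them and apply Lemma \ref{rearrange}.
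\end{proof}

The next bound is needed only for Theorem \ref{low}. For $g(f)\leq1$ it is a form of the amalgamation lemma of \cite[Section 4]{TT}.

\begin{lemma}\label{net}
If $M$ is a rational homology sphere, then $\br_{g(f)}(K)\leq\max\{1,\,-r+\max\{g(f)-1,0\}\}$.
\end{lemma}
\begin{proof}
The Reeb graph of $f$ on $M$ is a tree, and $C=g(f)$ by Lemma \ref{cost}. Place the root on an edge of positive genus if there is one. Each convex turn gives a critical point of index 1 or 2, and so a vertex. Apply move (1) to those that are gaining. By Lemma \ref{flow}, this lowers $r$ by at most $\max\{g(f)-1,0\}$.

Each remaining convex turn $u$ has the following property: \emph{at least one of the two arcs of $K$ at $u$ leaves along an outgoing edge}. Indeed, at a trivalent vertex the two arcs follow the two legs. At a bivalent vertex both follow the edge of smaller genus, which is outgoing because the vertex is not gaining.

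Choose a convex turn $u$ with no convex turn beyond it. An arc that leaves $u$ along an outgoing edge is monotone, so it stays beyond $u$ and ends at a concave turn. If both arcs do this, apply move (2) to the shorter. Otherwise the arcs follow the two legs, one incoming and one outgoing. Reparametrize heights on the part of $M$ beyond the outgoing leg, so that they all lie very close to $f(u)$. Then move (2) applies. In either case $f$ changes only beyond a point on the incoming edge of $u$, so the other convex turns keep the property above.

Move (2) preserves $r$. So we end either with two turns, or with all turns concave and $-r$ maxima. Apply Corollary \ref{concave}.
\end{proof}

\section{Replacing the Function on the Solid Torus}\label{sec:replace}

\begin{assumption}\label{assume}
In this section and the next, $f$ is as in Proposition \ref{adapt}, with critical points and turns at distinct heights. The symbols $R$, $C$ and $r$ refer to $f|_V$.
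\end{assumption}

The quotient map $V\to R$ is surjective on fundamental groups, so $R$ is a tree or has a single cycle $Z$. On $Q$ it factors through a closed path $\gamma\colon\sigma\to R$, and $\gamma^{-1}(x)$ has one point for each boundary circle of $S_x$. The surface $S_x$ is nonseparating exactly when $x\in Z$. So if $Z$ exists, the slope is meridional, $\gamma$ has degree $\pm1$ around $Z$, and $S_x$ has an odd number of boundary circles exactly when $x\in Z$.

Choose a regular value of $f$ and $f|_T$ between each two consecutive heights of vertices, and \defn{mark} the points of $R$ at these heights. A component of the complement of the marked points is a \defn{star}. It contains at most one vertex. Orient $R$ as in Section \ref{sec:reeb}. If $R$ is a tree, take as root a marked point on $\gamma$.

\subsection{Chords}

Suppose first that $Z$ exists. Orient $\sigma$ so that $\gamma$ has degree $+1$, and lift $\gamma$ to a path $\widetilde\gamma\colon\R\to\widetilde R$ in the universal cover. For a marked point $x\in\widetilde R$, consider the preimage under $\widetilde\gamma$ of the part of $\widetilde R$ beyond $x$. Its components are bounded intervals and, if $x$ lies over $Z$, one ray. The ray begins at the \emph{last} point of $\widetilde\gamma^{-1}(x)$. As $x$ varies, any two of these intervals and rays are nested or disjoint.

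We can therefore draw disjoint \defn{chords} in $\R\times[0,1]$, equivariantly, as follows. One chord joins the two ends of each bounded interval in $\R\times\{0\}$. One \defn{radial} chord joins the end of each ray to $\R\times\{1\}$. The chords descend to the annulus $A=\sigma\times[0,1]$.

If $R$ is a tree, make the same construction in a disc $A$ bounded by $\sigma$, using only one of the two directions at the root. There are then no radial chords.

In both cases the chords cut $A$ into discs, which we call \defn{cells}. The path $\gamma$ sends all the arcs of $\sigma$ in the boundary of a cell into one star. This is the star just beyond the marked point of the chord that cuts off the cell, or of its first radial chord. For the one remaining cell in the tree case, it is the star on the unused side of the root. Give each chord the height of its marked point. Then the chords of a cell have at most two heights, and its outer arcs contain at most one turn.

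We define a profile on the inner boundary of the annulus. The inner arc of a cell is monotone, unless the star of the cell contains a corner. In that case the arc has one turn. This turn is concave if the cell is a rectangle, and convex otherwise. In such a rectangle the outer arc contains a turn. That turn is the corner itself, so it is concave.

\begin{lemma}\label{cells}
These data extend to a Morse function on $A$ with at most $C-\delta$ interior extrema.
\end{lemma}
\begin{proof}
Suppose that a cell has chords at both heights, and regard it as a cobordism from its lower chords to its upper chords. Each turn can be split off in an elementary cobordism without critical points, in which an arc is born, an arc dies, two arcs are joined, or an arc is cut. What remains is a disc with both ends nonempty. It carries a function whose only critical points are saddles.

If all chords of the cell have the same height, then each of its arcs on $\partial A$ contains a turn. The cell is then one of the rectangles above, or a bigon. A rectangle needs no critical point, and neither does a bigon with a convex turn. A bigon with a concave turn needs one extremum. At that turn, two boundary circles of a single surface $S_x$ are glued together as we move from $x$ in the direction of the orientation. So the turn is a gaining vertex. Apply Lemma \ref{flow}.
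\end{proof}

\subsection{The two cases}

\begin{proposition}\label{tree}
If $R$ is a tree, then $K$ is isotopic into a Heegaard surface of genus $g$.
\end{proposition}
\begin{proof}
Lemma \ref{cost} gives $\kappa(f|_V)=r+C-1$. Lemma \ref{cells} gives a function on the disc $A$ with $e\leq C$ extrema.

Suppose that $C\geq1$. After adding a cancelling pair if necessary, $1\leq e\leq C$. Remove a small disc around one extremum, and use the corresponding invariant function on a collar of $Q$ in $V$. The inner boundary of the collar is a level torus. Extend over the remaining solid torus with an extremal circle along $K$, and perturb. By \eqref{PH}, the new function on $V$ has $\kappa=e+r-1\leq\kappa(f|_V)$. Moreover, $K$ is isotopic into the level torus.

Suppose that $C=0$. Glue a second solid torus to $V$, with the level circles as its meridians, and extend $f|_V$ by an axial function. The types of the turns are reversed when seen from the new solid torus. So the resulting function has genus $(r-1)-r+1=0$, and the closed manifold is $S^3$. Hence the slope is a longitude of $V$, and $V=A\times S^1$. The invariant function on $V$ has $\kappa=r-1$, and $K$ is isotopic to a level circle.

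In both cases, glue the new function to $f|_X$, apply Lemma \ref{rearrange}, and stabilize if necessary.
\end{proof}

Now suppose that $Z$ exists. For a corner $v$, let $S_v$ and $S'_v$ be the surfaces at the two marked points of $Z$ next to $v$. For a surface $S$, put
\[
\lambda(S)=\begin{cases}1&\text{if $S$ is a disc,}\\ 1/2&\text{if $S$ is planar but not a disc,}\\ 0&\text{otherwise,}\end{cases}
\qquad\text{and let}\qquad\Lambda=\sum_v\big(\lambda(S_v)+\lambda(S'_v)\big).
\]

\begin{proposition}\label{cycle}
If $Z$ exists, then $\br_g(K)\leq\max\{1,\Lambda/4\}$. If at every corner $S_v$ or $S_v'$ is nonplanar, then $K$ is isotopic into a Heegaard surface of genus $g$.
\end{proposition}
\begin{proof}
Carry out the construction for both orientations of $Z$. For $i=1,2$, let $\delta_i$ be the value of $\delta$, and let $y_i$ be the number of concave turns on the inner boundary. Use the invariant function of Lemma \ref{cells} on a collar of $Q$, and an axial function inside it. Lemma \ref{cost} gives $\kappa(f|_V)=r+C$. So, by \eqref{collar}, the new function on $M$ has genus at most $g-\delta_i$. Corollary \ref{concave} and \eqref{tube} give
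\begin{equation}\label{two}
\br_{g-\delta_i}(K)\leq\max\{1,y_i/2\}\qquad\text{and}\qquad\br_g(K)\leq\max\{1,\,y_i/2-\delta_i\}.
\end{equation}

A corner $v$ contributes $g(S_v)+g(S'_v)$ to $\delta_1+\delta_2$, and at most 2 to $y_1+y_2$. Suppose that it contributes 2. Then $v$ is a concave turn, and the two marked crossings of $\widetilde\gamma$ next to this turn are the ends of radial chords for both orientations. Each of them is therefore both the last and the first crossing of its marked point. So $S_v$ and $S'_v$ each have one boundary circle.

It follows that the contribution of $v$ to $y_1+y_2-2\delta_1-2\delta_2$ is at most 2 if both surfaces are discs, at most 1 if both are planar but not both are discs, and at most 0 otherwise. In each case this is at most $\lambda(S_v)+\lambda(S'_v)$. Hence $y_i/2-\delta_i\leq\Lambda/4$ for some $i$, which proves the first claim.

For the second, let $2n$ be the number of corners. Then $\delta_1+\delta_2\geq2n$, so some $\delta_i\geq n$. Since $y_i\leq2n$, the first inequality in \eqref{two} gives $\br_{g-n}(K)\leq n$. Tubing along $n$ bridges proves the claim.
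\end{proof}

\section{Concluding Arguments}\label{sec:conclude}

We keep Assumption \ref{assume}, with $b=\br_g(T)$. By Proposition \ref{tree}, we may assume that $Z$ exists.

\begin{lemma}\label{count}
Choose a level surface $S_e$, transverse to $T$, on each side $e$ of $Z$. Then
\[
2b\geq\sum_e|S_e\cap T|\qquad\text{and}\qquad2\kappa(f|_V)\geq-\sum_e\chi(S_e).
\]
\end{lemma}
\begin{proof}
The surfaces $S_e$ cut $V$ into pieces, one for each corner. Each $S_e$ is adjacent to one piece whose corner is a maximum and one whose corner is a minimum. In a piece $U$ of the first kind, $f$ increases inward from both cutting surfaces. So every arc of $T\cap U$ contains a maximum. This proves the first inequality.

We claim that $c_1\geq c_0$ in $U$. Call a component of a sublevel set of $f|_U$ \emph{hidden} if it misses $Q$. Every point of index 0 starts a hidden component. Consider a hidden component $N$ just before it stops being hidden. In $N$ we have $c_1-c_0\geq h_1(N)-1$. There are two possibilities. The first is that a 1-handle joins $N$ to a component that is not hidden, and then we count this handle with $N$. The second is that $N$ reaches $Q$ at a concave minimum, where a closed level surface is cut along a circle. If the circle were separating, we would obtain two surfaces with one boundary circle each, and so a minimal corner in $U$. It is therefore nonseparating, and $h_1(N)\geq1$. In both cases the count for $N$ is nonnegative, which proves the claim.

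Symmetrically, $c_2\geq c_3$ in a piece whose corner is a minimum. If its cutting surfaces are $S$ and $S'$, then $\chi(S)+\chi(S')=2(c_0-c_1+c_2-c_3)$. So $2(c_1-c_0)\geq-\chi(S)-\chi(S')$ there. Summing over the pieces gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every surface $S$ on $Z$ is nonseparating and has meridional boundary. Therefore $|S\cap T|\geq\min\{\omega,2\wo\}\,\lambda(S)$. Apply Lemma \ref{count} once with the lowest marked point of each side and once with the highest. Adding the results gives
\[
4b\geq\sum_v\big(|S_v\cap T|+|S'_v\cap T|\big)\geq\min\{\omega,2\wo\}\,\Lambda.
\]
If $\br_g(K)\geq2$, then $\Lambda\geq4\br_g(K)$ by Proposition \ref{cycle}. This proves (1).

For (2), suppose that $K$ is not isotopic into a genus $g$ Heegaard surface. By Proposition \ref{cycle}, there is a corner at which $S_v$ and $S'_v$ are both planar. Lemma \ref{count} then gives $2b\geq2\wo$.
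\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Suppose that $d$ sides of $Z$ contain a disc and that $p$ sides do not. Choose $S_e$ to be a disc whenever possible. The other $S_e$ have an odd number of boundary circles, so $\chi(S_e)\leq-1$. Lemma \ref{count} gives
\[
2b\geq\omega d\qquad\text{and}\qquad-2\kappa(f|_V)\leq d-p.
\]

Replace $f|_V$ by the axial function with the same profile. Since $\kappa(f|_V)=r+C$, the new function has genus $g-C$. Lemma \ref{net} and \eqref{tube} give
\[
2\br_g(K)\leq-2(r+C)+2(g-1)\leq d-p+2(g-1).
\]
On the other hand $\Lambda\leq2d+p$, so Proposition \ref{cycle} gives $2\br_g(K)\leq d+p/2$. Eliminating $p$, we find that the integer $2\br_g(K)-d$ is at most $2(g-1)/3$. Together with $2b\geq\omega d$, this proves the theorem.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The companions}

Fix $\ell\geq1$. We build $S^3$ and a knot $K$ from the bottom up. At an \defn{ordinary} minimum or maximum, a trivial arc of $K$ appears or disappears. A \defn{ghost} minimum is a 2-handle whose cocore is an arc of $K$. A ghost maximum is a 1-handle whose core is an arc of $K$. There are six stages:
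\begin{enumerate}\setcounter{enumi}{-1}
\item a handlebody of genus $12\ell$, then one ordinary minimum;
\item $2\ell+1$ ghost minima, then $\ell$ ordinary minima;
\item $\ell$ ordinary maxima, then $2\ell$ ghost maxima;
\item $2\ell$ ghost minima, then $\ell$ ordinary minima;
\item $\ell$ ordinary maxima, then $2\ell+1$ ghost maxima;
\item one ordinary maximum, then a handlebody of genus $12\ell$.
\end{enumerate}
Choose the handles so that, ignoring $K$, the sublevel sets between the stages are unknotted handlebodies in $S^3$. Put all extrema of one kind in one stage at a common height, independent of $\ell$.

Between the stages insert surface braids, so that $K$ is a knot with the following itinerary. From the maximum of stage 5 it runs through four \defn{stretches} in order:
\begin{itemize}
\item $\alpha_1$, the $2\ell$ ordinary extrema of stages 3 and 4;
\item $\alpha_2$, the $4\ell+1$ ghost extrema of stages 1 and 2;
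\item $\alpha_3$, the $4\ell+1$ ghost extrema of stages 3 and 4;
\item $\alpha_4$, the $2\ell$ ordinary extrema of stages 1 and 2.
\end{itemize}
It then passes through the minimum of stage 0 and climbs straight back to its start.

Add a cancelling pair of critical points at each ordinary extremum. This gives a function $f_0$ on $S^3$ that is axial on a neighborhood $V$ of $K$. The ordinary extrema become concave turns and the ghost extrema become convex turns. We have $g(f_0)=16\ell+1$ and $r=2\ell$, so
\begin{equation}\label{Xcost}
\kappa(f_0|_X)=14\ell.
\end{equation}

For $1\leq j\leq5$, let $F_j\subset X$ be the level surface between stages $j-1$ and $j$. These surfaces have $2$, $6\ell+4$, $4$, $6\ell+4$ and $2$ boundary circles. Moreover $\chi(F_j)=-24\ell$ for odd $j$, and $\chi(F_j)=-26\ell$ for even $j$. They cut $X$ into \defn{blocks} $B_0,\dots,B_5$.

For $1\leq j\leq4$, let $F$ be whichever of $F_j$ and $F_{j+1}$ has odd index. Then $B_j$ is $F\times[0,1]$ with $\ell$ solid tori attached to $F\times\{1\}$ by 1-handles. It meets $Q$ in $\partial F\times[0,1]$, in a longitudinal annulus on each solid torus, and in one annulus of $F\times\{1\}$ for each ghost extremum. We call these last annuli \defn{grooves}. Their complement in $F\times\{1\}$ is a connected surface $E_j$, which we regard as the level between the ghost and the ordinary extrema of stage $j$. Each of $B_0$ and $B_5$ is a handlebody with one such solid torus attached. All the surfaces $E_j$ and $F_j$ have genus at least $10\ell-1$.

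The surfaces $E_j$ cut $X$ into pieces $N_1,\dots,N_5$, with $F_j\subset N_j$. Each side of $F_j$ in $N_j$ is either a product with grooves on its far end, or the exterior of vertical and bridge arcs in a compression body. In the first case take the cores of the grooves, and in the second take the boundaries of compressing discs. This defines two sets $\mc D_j^-$ and $\mc D_j^+$ in the curve graph of $F_j$.

\begin{lemma}\label{distance}
For any $n$, the braids can be chosen so that $\mc D_j^-$ and $\mc D_j^+$ are at distance greater than $n$ for every $j$.
\end{lemma}
\begin{proof}
Let $\overline F$ be the closed level surface containing $F_j$. For each side, choose a handlebody with trivial arcs, bounded by $\overline F$, whose disc set contains $\mc D_j^\pm$ and whose arcs pair the punctures as $K$ does on that side. Their union is a knot in bridge position in some closed manifold.

Ichihara and Saito \cite{IS} proved that, for any Heegaard surface of positive genus and any $b,n\geq1$, some knot is in $b$-bridge position with respect to it with disc sets at distance greater than $n$. Any two ordered, oriented systems of $b$ trivial arcs in a handlebody are properly isotopic. So their knot is obtained from ours by inserting a pure surface braid. Inserting the same braid at $F_j$ changes neither the ambient $S^3$ nor the itinerary of $K$.
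\end{proof}

\subsection{The satellites}

\begin{lemma}\label{upper}
Let $P$ be as in Theorem \ref{sharp}. There are constants $c'$ and $c''$, independent of $\ell$ and the braids, such that a satellite $T$ of $K$ with pattern $P$ has a $(16\ell+c',\,2m\ell+c'')$-bridge surface.
\end{lemma}
\begin{proof}
Let $S$ be the pair of pants. Choose a neighborhood $S\times[0,1]$ that meets $P$ in $m$ vertical arcs, and let $W$ be the rest of $V$. Since $S$ generates $H_2(V,\partial V)$, one of its boundary circles is oriented oppositely to the other two. So $\sigma$ crosses $S\times[0,1]$ forwards, then backwards, then forwards.

Distribute the profile of $f_0$ as follows. The first crossing contains $\alpha_1$ and the first $2\ell$ turns of $\alpha_2$. The second contains the last $2\ell$ turns of $\alpha_2$ and the first $2\ell$ turns of $\alpha_3$. The third contains the last $2\ell$ turns of $\alpha_3$, and $\alpha_4$. The remaining four turns lie in $W$.

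Read in the direction of $[0,1]$, each crossing starts at the height of $F_4$ and ends at the height of $F_2$. It has $2\ell$ turns in stages 3 and 4 followed by $2\ell$ turns in stages 1 and 2, beginning with a minimum. Align these turns over points $s_1<\dots<s_{4\ell}$. Over each $s_i$, exactly one of the three turns is concave. It is lower than the other two if they are maxima, and higher if they are minima.

Choose a function $u_i$ on $S$ whose only critical point is a saddle, and which equals the height of the corresponding turn on each boundary circle. Define $f$ on $S\times[0,1]$ so that $f(\cdot,s_i)=u_i$, so that $f$ is constant on each end, and so that each $f(x,\cdot)$ is Morse with critical points exactly at the $s_i$. This function has the required profile. It has one critical point for each $i$, of index 1 at the minima and index 2 at the maxima. So $\kappa=2\ell$ on $S\times[0,1]$, and $P$ has $2m\ell$ maxima there.

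The boundary data on $W$ do not depend on $\ell$, so we may use one fixed Morse extension over $W$. Glue to $f_0|_X$, and apply \eqref{Xcost} and Lemma \ref{rearrange}.
\end{proof}

\subsection{The Heegaard genus of the exterior}

\begin{proposition}\label{genus}
If $n$ in Lemma \ref{distance} is sufficiently large in terms of $\ell$, then $g(X)\geq17\ell-8$.
\end{proposition}

The proof occupies this subsection. We may assume that $g(X)\leq17\ell$. Take a minimal genus sweepout $t\colon X\to[0,1]$, with level sets $H_t$. Here $H_0$ is a graph, and $H_1$ is the union of $Q$ and a graph.

Identify $N_j$, minus thin neighborhoods of the spines of its compression bodies, with $F_j\times[0,1]$. We call the surfaces $F_j\times\{s\}$ with $0<s<1$ the \defn{levels} of $N_j$. We put the two families of surfaces in general position, as in \cite{RS}. We also choose the neighborhoods so thin that, for each compression body, four curves of $\mc D_j^\pm$ on the corresponding end have disjoint images under $t$. Meridians of an edge of the spine will do. A \defn{core} of a level is what remains after deleting disjoint open discs and a collar of the boundary.

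\begin{lemma}\label{miss}
Given any three values of $t$ in $[0,1]$, each $N_j$ has a level with a core that misses the three sets $H_t$.
\end{lemma}
\begin{proof}
The surfaces $E_i$ are incompressible in $N_3$, which is a product. They are incompressible in $N_1$ and $N_5$ because $n\geq2$, and in $N_2$ and $N_4$ by Theorem \ref{HS}(1). So they are incompressible in $X$. It follows that the boundary of any compressing disc in $X$ for a level of $N_j$ lies in $\mc D_j^-\cup\mc D_j^+$. A peripheral curve of a level is a meridian of $K$, and bounds no disc in $X$.

A generic level meets $H_0\cup H_1$ in its boundary and finitely many points, so we may disregard the values 0 and 1. Let $H$ be the union of the remaining surfaces. For a level $s$ transverse to $H$, let $\mc E_s$ be the set of its curves of intersection with $H$ that are neither trivial nor peripheral in the level. Suppose that $\mc E_s$ is never empty.

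The surface $H$ is tangent to finitely many levels, in at most six points each. So there is a universal constant $k$ such that $\mc E_s\cup\mc E_{s'}$ has diameter at most $k$ whenever at most one singular level lies between $s$ and $s'$. For $s$ near 0 or 1, the surface $H$ misses a curve of $\mc D_j^-$ or $\mc D_j^+$ respectively. If a curve of $\mc E_s$ bounds a disc in $H$, an innermost such disc shows that $\mc E_s$ meets $\mc D_j^-\cup\mc D_j^+$. For large $n$ we can therefore find regular levels $s_0\leq s_1$ with the following properties. The sets $\mc E_{s_0}$ and $\mc E_{s_1}$ lie within $k+1$ of $\mc D_j^-$ and $\mc D_j^+$ respectively, and for $s_0\leq s\leq s_1$ no curve of $\mc E_s$ bounds a disc in $H$.

Suppose that two curves from these sets $\mc E_s$ cobound an annulus in $H$. A circle in which the annulus meets level $s_0$ or $s_1$ is either essential in the annulus or trivial in that level. So either the two curves are homotopic in $F_j\times[s_0,s_1]$, or each is homotopic there to a curve of $\mc E_{s_0}\cup\mc E_{s_1}$. Now $H$ contains at most $9g(X)$ disjoint, nonparallel, essential curves. Hence at most $9g(X)$ vertices of the curve graph occur outside $\mc E_{s_0}\cup\mc E_{s_1}$. This bounds the distance from $\mc D_j^-$ to $\mc D_j^+$ in terms of $\ell$, which is a contradiction for large $n$.
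\end{proof}

\begin{lemma}\label{pins}
There are distinct values $t_1,\dots,t_5\in(0,1)$, and two levels in each $N_j$, such that cores of all ten levels miss all five surfaces $H_{t_i}$, and $H_{t_j}$ separates the two cores in $N_j$.
\end{lemma}
\begin{proof}
Suppose that $t'<t''$, and that every core in $N_j$ that misses $H_{t'}\cup H_{t''}$ lies between these two sets. Consider the set of $t\in(t',t'')$ for which some core lies between $H_{t'}$ and $H_t$, and the set for which some core lies between $H_t$ and $H_{t''}$. Both are open. By Lemma \ref{miss}, both are nonempty and together they cover $(t',t'')$. So some $t$ belongs to both.

Let $a_j$ be the infimum, over all cores in $N_j$, of the maximum of $t$ on the core. Let $a_j'$ be the supremum of its minimum. The observation above, applied to $(0,1)$, shows that $J_j=(a_j,a_j')$ is nonempty. Applied to $J_j$, it gives $t_j\in J_j$ and two cores in $t^{-1}(J_j)$ on opposite sides of $H_{t_j}$. These lie in different levels, since two cores of one level must meet.

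It remains to show that the intervals $J_j$ are disjoint. If $t\in J_j$, then $H_t$ separates cores of two levels of $N_j$. Compress $H_t$ along discs in these levels until only peripheral curves of intersection remain. The part between the levels, away from their collars, then projects to $F_j$ with degree $\pm1$. So it has genus at least $10\ell-1$. This cannot happen for two values of $j$, because $2(10\ell-1)>17\ell$.
\end{proof}

Let $\widehat X=X\cup(D\times S^1)$, where $D$ is a disc with $\partial D=\sigma$. Consider disjoint closed surfaces $\Sigma_1,\dots,\Sigma_5$ that cut $\widehat X$ into layers $Y_0,\dots,Y_5$ with $\partial Y_j=\Sigma_j\cup\Sigma_{j+1}$, where $\Sigma_0=\Sigma_6=\varnothing$. Write $\psi=h_1-h_0$, and define
\[
\Phi=\sum_{j=0}^5\psi(Y_j,\Sigma_j).
\]
By Lefschetz duality,
\begin{equation}\label{dual}
\psi(Y_j,\Sigma_j)-\psi(Y_j,\Sigma_{j+1})=\tfrac12\big(\chi(\Sigma_j)-\chi(\Sigma_{j+1})\big).
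\end{equation}
So $\Phi$ is unchanged if the order of the surfaces is reversed. For the five surfaces $H_{t_j}$, taken in the order of the sweepout, $\Phi=g(X)-1$.

\begin{lemma}\label{normal}
There are surfaces $\Sigma_j$ as above with $\Phi\leq g(X)-1$ and $\Sigma_j=F_j\cup(\mu_j\times S^1)$, where $\mu_1,\dots,\mu_5$ are disjoint systems of chords in $D$.
\end{lemma}
\begin{proof}
Compress $\Sigma_j$ along a disc in $Y_j$. This adds a 2-cell to $Y_{j-1}$, and replaces the pair $(Y_j,\Sigma_j)$ by $(Y_j,\Sigma_j\cup\text{disc})$ up to excision. Neither change raises $h_1$ or alters $h_0$, so $\Phi$ does not increase. By symmetry, the same holds for a disc on the other side. Deleting a sphere that bounds a ball disjoint from the other surfaces leaves $\Phi$ unchanged, since it only moves a 0-cell or a 3-cell to an adjacent layer.

Start with the surfaces of Lemma \ref{pins}. They meet the ten levels in trivial and peripheral curves. Remove the trivial curves by compression, and push the peripheral ones across $Q$. The complement of the ten levels in $\widehat X$ is a union of handlebodies glued along incompressible annuli, so it is irreducible. Compress the surfaces in this complement and delete spheres for as long as possible. Then isotope them there to meet $Q$ minimally. Their pieces on both sides of $Q$ are now incompressible. In $D\times S^1$ the pieces are annuli, which we may take to be of the form $\text{chord}\times S^1$.

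The ten levels cut $X$ into products and copies of the blocks. An incompressible surface in a block, with boundary in $Q$, can be isotoped off the cocores of the 1-handles. In one of the solid tori it is an annulus parallel into $Q$. In $F\times[0,1]$ it is parallel to a subsurface of $F\times\{1\}$, by \cite[Proposition 3.1]{Waldhausen}. That subsurface is bounded by peripheral curves and cores of grooves. So the surface is an annulus parallel into $Q$, or has genus at least $10\ell-1$. The same holds in the products.

Minimality excludes the annuli. Each of our five surfaces has total genus at most $17\ell$, so it meets $X$ in at most one component. The surface that came from $H_{t_j}$ still separates the two levels in $N_j$. Its component in $X$ therefore lies between them and is a copy of $F_j$. In particular, the five surfaces occur in the order of the $F_j$ or in the reverse order.
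\end{proof}

\begin{proof}[Proof of Proposition \ref{genus}]
Take the surfaces of Lemma \ref{normal}. Then $Y_j=B_j\cup(D_j\times S^1)$, where $D_j$ is a union of regions of $D$ cut out by the chords. For $1\leq j\leq4$, let $n_j$ be the number of grooves of $B_j$ minus the number of components of $D_j$ adjacent to a groove.

Let $j=1$ or $3$. Let $\Gamma\subset\partial D_j$ be the union of $\mu_j$ with the arcs of $\sigma$ corresponding to the grooves and to $\partial F_j\times[0,1]$. Collapse $F_j\times[0,1]$ onto $F_j$, and each solid torus of $B_j$ onto its annulus in $Q$. This shows that $Y_j/\Sigma_j$ is homotopy equivalent to $(D_j\times S^1)/(\Gamma\times S^1)$ with $\ell$ arcs attached. By the K\"unneth formula, $\psi(Y_j,\Sigma_j)=\ell+h_1(D_j,\Gamma)$. Each groove gives a separate component of $\Gamma$, so a component of $D_j$ adjacent to $k$ grooves contributes at least $k-1$ to $h_1(D_j,\Gamma)$. Thus $\psi(Y_j,\Sigma_j)\geq\ell+n_j$.

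For $j=2$ or $4$, the same argument gives $\psi(Y_j,\Sigma_{j+1})\geq\ell+n_j$, and then \eqref{dual} gives $\psi(Y_j,\Sigma_j)\geq n_j$. Also $\psi(Y_5,\Sigma_5)\geq0$ and $\psi(Y_0,\Sigma_1)\geq0$. By \eqref{dual}, the latter gives $\psi(Y_0,\Sigma_0)\geq12\ell$. Altogether,
\begin{equation}\label{total}
g(X)-1\geq14\ell+n_1+n_2+n_3+n_4.
\end{equation}

The blocks $B_1$ and $B_2$ have $4\ell+1$ grooves in all. The systems $\mu_1$, $\mu_2$ and $\mu_3$ have $1$, $3\ell+2$ and $2$ chords, so they cut $D$ into $3\ell+6$ regions. Hence $n_1+n_2\geq\ell-5$.

The endpoints of $\mu_2$ consist of $4\ell+2$ consecutive points along $\alpha_2$, then $2\ell+1$ along $\alpha_4$, and one more. Suppose that no chord of $\mu_2$ joins $\alpha_2$ to $\alpha_4$. By parity, the points along $\alpha_2$ are then joined to each other by $2\ell+1$ chords. Each other chord of $\mu_2$ has all the grooves of $B_1\cup B_2$ on one side. So at most $1+(2\ell+1)+3$ regions are adjacent to these grooves, and $n_1+n_2\geq2\ell-4$.

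In the same way $n_3+n_4\geq\ell-5$, and $n_3+n_4\geq2\ell-4$ unless a chord of $\mu_4$ joins $\alpha_1$ to $\alpha_3$. But a chord from $\alpha_1$ to $\alpha_3$ would cross a chord from $\alpha_2$ to $\alpha_4$. So one of the two stronger bounds holds, and $n_1+n_2+n_3+n_4\geq3\ell-9$. Now \eqref{total} gives $g(X)\geq17\ell-8$.
\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem \ref{sharp}]
Given large $g$, take the largest $\ell$ with $16\ell+c'\leq g$, and choose $K$ as in Proposition \ref{genus}. Lemma \ref{upper} gives $\br_g(T)\leq2m\ell+c''$. By \eqref{tube}, $\br_g(K)\geq17\ell-8-g\geq\ell-c'-23$. Since $\ell$ differs from $g/16$ by a bounded amount, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{best}]
Theorem \ref{main} gives $c(P)\geq\min\{\omega,2\wo\}$. Placing all the complexity of $P$ along one monotone arc of $K$ shows that $\br_0(T)-\omega\,\br_0(K)$ is bounded above, so $c(P)\leq\omega$. If a pair of pants realizes $\wo$, then Theorem \ref{sharp} gives $c(P)\leq2\wo$. This proves the first statement.

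For the examples, obtain a nonseparating pair of pants $S\subset V$ by tubing a meridian disc to a boundary-parallel annulus with meridional boundary. Cut $V$ along $S$. In the resulting manifold take either a closed curve, or an arc joining the two copies of a point of $S$. By a theorem of Myers \cite{Myers}, it is homotopic, relative to its boundary, to one whose exterior is \emph{excellent}: irreducible, $\partial$-irreducible, atoroidal and anannular. By the gluing lemma of the same paper, regluing along the two copies of the punctured $S$, which are incompressible and have negative Euler characteristic, preserves excellence.

We obtain knots $P_0$ and $P_1$ in $V$ with excellent exteriors, where $P_i$ meets $S$ in $i$ points. Their exteriors contain no essential disc or annulus, so both have wrapping number at least 2. By parity, $P_1$ has wrapping number at least 3. For $w\geq2$, let $P_w$ be a $w$-strand cable of $P_1$. Wrapping number is multiplicative \cite{Schubert53}, so $P_w$ has wrapping number at least $3w$. For every $w\geq0$, then, $P_w$ has winding number $w$, meets $S$ in $w$ points, and has $\omega>2w$. Thus $\wo=w$ and $c(P_w)=2w<\omega$. The last statement follows from Theorem \ref{sharp}.
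\end{proof}

\section{Potential generalizations}

Two questions remain. First, we have not found the least genus in which Schubert's inequality fails for a companion with $\br_g(K)\geq2$. In rational homology spheres it is at least 3, by Theorem \ref{low}. Our examples have large genus, because the proof of Proposition \ref{genus} uses it to prevent a Heegaard surface from following two of the levels $F_j$ at once.

Second, Corollary \ref{best} does not determine $c(P)$ for an individual pattern with $2\wo<\omega$ whose minimizing planar surfaces all have five or more boundary circles. For such a pattern we know only that $2\wo\leq c(P)\leq\omega$, together with the bound from Theorem \ref{sharp}. Section \ref{sec:replace} attaches the radial chords at the first or the last crossing of each surface. The intermediate crossings may give a better constant for some of these patterns.

\end{document}
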